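\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\PP{{\mathcal P}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proofof}[1]
  {\medskip\noindent\textbf{Proof of #1.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{A Direct Construction of Small\\
Locally Compact Linearly Lindel\"of Spaces\footnote{%
Mathematics Subject Classification: Primary 54D20; Secondary 54A20, 03E05.
Key Words and Phrases: linearly Lindel\"of, Cantor cube, J\'onsson algebra.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Deleting one point from an explicit closed subset of a Cantor cube
gives a short proof of Kunen's theorem that a locally compact,
linearly Lindel\"of, non-Lindel\"of Hausdorff space can have
weight $\aleph_\omega$.
\end{abstract}

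\noindent
We give an elementary proof, in ZFC, of the following result of
Kunen \cite{K2}:

\begin{theorem}
\label{thm-main}
Some compact Hausdorff space $X$ has a point $p$ with these two properties:
\begin{enumerate}
\item[1.] $\chi(p,X) = w(X) = \aleph_\omega$.
\item[2.] If $\kappa$ is an uncountable regular cardinal, then $p$ is not
the limit of any $\kappa$-sequence from $X \setminus \{p\}$.
\end{enumerate}
\end{theorem}

Here $\chi$ denotes character and $w$ denotes weight.
The interest of the theorem comes from an observation of Arhangel'skii and
Buzyakova \cite{AB}: the locally compact space $X \setminus \{p\}$ is
linearly Lindel\"of by (2), and it is not Lindel\"of because $\chi(p,X)$
is uncountable.
Kunen first obtained an example of weight $\beth_\omega$, as an
inverse limit built from good ultrafilters \cite{K1}.
In \cite{K2} he lowered the weight to $\aleph_\omega$, using in addition
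elementary submodels with a covering property and the fact that each
$\aleph_n$ carries a J\'onsson algebra (one with no proper subalgebra of
full size).

Of these ingredients we keep only the last, and we prove what we need of it.
The idea is to take the subalgebras themselves as the points of $X$,
and the whole algebra as $p$:

\begin{definition}
\label{def-X}
For each $\beta < \omega_\omega$, fix a one-to-one map
$e_\beta : \beta \to |\beta|$.
Let $X$ be the family of all $S$ such that
$\omega \subseteq S \subseteq \omega_\omega$ and
\[
\xi \in S \iff e_\beta(\xi) \in S
\qquad \text{whenever } \beta \in S \text{ and } \xi < \beta .
\tag{$*$}
\]
Let $p = \omega_\omega \in X$.
\end{definition}

Identify $\PP(\omega_\omega)$ with the Cantor cube $2^{\omega_\omega}$.
Each instance of $(*)$ involves at most three coordinates, and
$\omega \subseteq S$ is also a closed condition, so $X$ is closed in the
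cube. Thus $X$ is compact Hausdorff, with $w(X) \le \aleph_\omega$.
The clopen sets
\[
U_F = \{ S \in X : F \subseteq S \}
\qquad (F \subseteq \omega_\omega \text{ finite})
\]
form a local base at $p$.
The theorem rests on one combinatorial fact:

\begin{lemma}
\label{lemma-full}
If $S \in X$, $n < \omega$, and $|S \cap \omega_n| = \aleph_n$,
then $\omega_n \subseteq S$.
\end{lemma}

\begin{proofof}{Theorem \ref{thm-main}}
For (1), we have $\chi(p,X) \le w(X) \le \aleph_\omega$, so it is enough to
rule out a local base $\{U_{F_\alpha} : \alpha < \omega_n\}$ at $p$,
where $n < \omega$.
Given one, let $S$ be the closure of $\omega \cup \bigcup_\alpha F_\alpha$
under the two partial binary operations
$(\beta,\xi) \mapsto e_\beta(\xi)$ and
$(\beta,\eta) \mapsto e_\beta^{-1}(\eta)$.
Then $S \in X$, and $S \ne p$ because $|S| \le \aleph_n$.
But $S$ lies in every $U_{F_\alpha}$, which is impossible in a
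Hausdorff space.

For (2), let $S_\alpha \in X \setminus \{p\}$ for $\alpha < \kappa$.
Each $S_\alpha$ fails to include some $\omega_m$, and since $\kappa$ is
regular and uncountable, one $m$ works for all $\alpha$ in a set
$I \subseteq \kappa$ of size $\kappa$.
Fix $n \ge m$ with $\aleph_n \ne \kappa$.
By Lemma \ref{lemma-full}, $|S_\alpha \cap \omega_n| < \aleph_n$ for all
$\alpha \in I$.

It follows that some $\xi < \omega_n$ is omitted by $S_\alpha$ for
$\kappa$ many $\alpha$.
Indeed, if $\kappa < \aleph_n$, then the sets $S_\alpha$ ($\alpha \in I$)
cannot cover $\omega_n$, since $\aleph_n$ is regular.
If $\kappa > \aleph_n$, pick $\xi_\alpha \in \omega_n \setminus S_\alpha$
for $\alpha \in I$; since $\kappa$ is regular, one value is picked
$\kappa$ times.
So cofinally many terms of $\langle S_\alpha : \alpha < \kappa \rangle$ lie
outside the neighborhood $U_{\{\xi\}}$ of $p$, and the sequence does not
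converge to $p$.
\end{proofof}

The counting in (2) is the kind used for Mi\v s\v cenko's linearly
Lindel\"of space \cite{M}.
The lemma is proved by the classical induction which puts a
J\'onsson algebra on each $\aleph_n$ (see Erd\H os and Hajnal \cite{EH}):

\begin{proofof}{Lemma \ref{lemma-full}}
The case $n = 0$ is part of Definition \ref{def-X}.
Assume the lemma for $n$, and suppose that
$|S \cap \omega_{n+1}| = \aleph_{n+1}$.
Choose $\beta \in S \cap \omega_{n+1}$ with $|S \cap \beta| = \aleph_n$.
By $(*)$, $e_\beta$ maps $S \cap \beta$ one-to-one into $S \cap \omega_n$,
so the inductive hypothesis gives $\omega_n \subseteq S$.
Now, given any $\xi < \omega_{n+1}$, choose $\gamma \in S$ with
$\xi < \gamma < \omega_{n+1}$.
Then $e_\gamma(\xi) \in \omega_n \subseteq S$, so $\xi \in S$ by $(*)$.
\end{proofof}

The same argument recovers the closing remark of \cite{K2}, that
$\aleph_\omega$ may be replaced in Theorem \ref{thm-main} by any
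uncountable cardinal $\lambda$ of cofinality $\omega$.
For this extension only, we quote a theorem of Tryba \cite{T},
as Kunen does: if $\mu$ is the successor of an infinite regular cardinal,
then some $\psi : [\mu]^{<\omega} \to \mu$ maps $[W]^{<\omega}$ onto $\mu$
for every $W \in [\mu]^\mu$.
Choose such cardinals $\mu_0 < \mu_1 < \cdots$ with supremum $\lambda$,
together with corresponding functions $\psi_n$.
Let $X$ consist of the subsets of $\lambda$ closed under all the $\psi_n$,
and let $p = \lambda$.
Then $X$ is closed in $2^\lambda$, and every infinite subset of $\lambda$
extends to a member of $X$ of the same size.
Lemma \ref{lemma-full}, with $\mu_n$ for $\omega_n$, holds by the choice
of $\psi_n$.
So the proof of Theorem \ref{thm-main} applies with $\mu_n$ and $\lambda$
in place of $\omega_n$ and $\omega_\omega$.

\end{document}
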